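\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Li}{Li}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{A short proof of the large bias for integers with prime factors in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meng found an asymptotic formula, uniform for $2\le k\le A\log\log x$, for the number of squarefree integers up to $x$ whose $k$ prime factors lie in prescribed residue classes modulo $q$, and deduced that some choices of classes are strongly favoured. We give a short proof of these theorems, with the same ranges and error terms, starting from the prime number theorem for arithmetic progressions. A convolution identity on the real line replaces the Selberg--Delange method, and dominated convergence replaces the saddle-point expansions.
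\end{abstract}

\section{Introduction and statement of results}

Fix $q\ge 3$, and let $a_1,\dots,a_k$ $(k\ge2)$ be reduced residue classes modulo $q$, with repetitions allowed. Our subject is the number of integers up to $x$ that are products of $k$ distinct primes falling, in some order, into these classes.

When only the class of the product is prescribed, the biases are small. They were studied, under hypotheses on the zeros of Dirichlet $L$-functions, by Ford and Sneed \cite{FS} for $k=2$ and by Meng \cite{MengC} for general $k$. Dummit, Granville and Kisilevsky \cite{DGK} discovered that conditions on the individual factors have a much greater effect. For example, among odd products $p_1p_2\le x$, the proportion with both factors congruent to $3$ modulo $4$ exceeds $1/4$ by an amount of order $1/\log\log x$. Hough \cite{Hough} obtained still larger biases by letting the modulus vary. Meng \cite{Meng} treated every fixed modulus and all $k\le A\log\log x$. The purpose of this paper is to prove Meng's three theorems more simply.

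Write $\ba=(a_1,\dots,a_k)$, and let $M_k(x;\ba)$ be the count described in the first paragraph. Let $S_k(x)$ be the number of squarefree $n\le x$ that are coprime to $q$ and have exactly $k$ prime factors. We write $\chi_0$ for the principal character modulo $q$, and put
\[
C(q,a):=\sum_p\frac{\phi(q)\mathbf 1_{p\equiv a\bmod q}-\chi_0(p)}{p}.
\]
Sums and products over primes are always taken in increasing order. The first theorem concerns a single residue class.

\begin{theorem}[Meng]\label{thm-same}
Fix $q\ge3$ and $a$ with $(a,q)=1$. For $\ba=(a,\dots,a)$, put $r_k(x;\ba):=\phi(q)^kM_k(x;\ba)/S_k(x)$, and let $x\to\infty$.

i) When $k\ge2$ is fixed,
\[
r_k(x;\ba)=1+\frac{(k-1)C(q,a)}{\log\log x}+O_{q,k}\left(\frac1{(\log\log x)^2}\right).
\]

ii) When $2\le k=o(\log\log x)$,
\[
r_k(x;\ba)=1+\frac{(k-1)(C(q,a)+o(1))}{\log\log x}.
\]

iii) When $k/\log\log x\to A>0$,
\[
r_k(x;\ba)\sim\prod_p\frac{1+A\phi(q)\mathbf 1_{p\equiv a\bmod q}/p}{1+A\chi_0(p)/p}.
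\]
\end{theorem}

For an arbitrary $\ba$, let $b_1,\dots,b_l$ be the different classes that occur, and let $k_1,\dots,k_l\ge1$ be their multiplicities. The ratio to consider is then
\[
r_k(x;\ba):=\phi(q)^k\,\frac{k_1!\cdots k_l!}{k!}\,\frac{M_k(x;\ba)}{S_k(x)}.
\]

\begin{theorem}[Meng]\label{thm-ratio}
Fix $q\ge3$ and let $x\to\infty$. When $k\ge2$ is fixed,
\[
r_k(x;\ba)=1+\frac{k-1}{\log\log x}\cdot\frac1k\sum_{i=1}^kC(q,a_i)+O_{q,k}\left(\frac1{(\log\log x)^2}\right).
\]
When $b_1,\dots,b_l$ are fixed and $k_j/\log\log x\to e_j$ for each $j$, with $A:=e_1+\dots+e_l>0$,
\begin{equation}\label{eq-limit}
r_k(x;\ba)\sim\prod_p\frac{\prod_{j=1}^l\bigl(1+e_j\phi(q)\mathbf 1_{p\equiv b_j\bmod q}/p\bigr)}{1+A\chi_0(p)/p}.
\end{equation}
\end{theorem}

\noindent\textbf{\textit{Remark 1.}} Both results come from Meng's uniform asymptotic formula, which is Theorem \ref{thm-uniform} below. Since $l\le\phi(q)$, we do not record the dependence of constants on $l$.

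\subsection{The Selberg--Delange method and convolution exponentials}

Sathe \cite{Sathe} counted integers with $k\ll\log\log x$ prime factors by a long induction. Selberg \cite{Selberg} instead gave each prime a complex weight, estimated the mean value of the resulting multiplicative function, and applied Cauchy's formula in the weight. Delange \cite{Delange} developed this idea systematically. Like Meng, we follow Selberg's plan. Its difficulty lies in the mean value estimate, our Lemma \ref{lem-mean}.

In \cite{Meng} that estimate comes from the Selberg--Delange theorem \cite[Chapter II.5]{Ten}. This route requires the continuation of complex powers of $L$-functions into a zero-free region, growth bounds there, Perron's formula and a Hankel contour. Granville and Koukoulopoulos \cite{GK} showed that information on primes is enough, without analytic continuation; see also de la Bret\`eche and Tenenbaum \cite{BT}. They also point out that one can factor out $\zeta(s)^w$, where $w$ is the average weight of a prime, and they bound the partial sums of the other factor by an elementary induction. Their main term still comes from Mellin inversion, with estimates for high derivatives of the Dirichlet series.

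We factor out $(1-1/s)^{-w}$ instead. The binomial theorem inverts this function explicitly (Lemma \ref{lem-model}), and a few lines show that the other factor has small partial sums (Lemma \ref{lem-exp}). The variable $s$ therefore stays real throughout. The measure $\lambda$ below, and the idea of exponentiating its difference from the primes, come from Diamond's work on Beurling's generalized integers \cite{Diamond}, which corresponds to $w=1$; see also Balazard \cite{Bal}. Here they are adapted to complex $w$.

The passage from the mean value to the biases is also shorter. In place of the saddle-point expansions in \cite{Meng}, we use one finite sum, \eqref{eq-W}, for both counting functions and all ranges of $k$.

\section{Lemmas and preparations}

The only result about primes that we quote is the prime number theorem for progressions. Put $\Li(t):=\int_2^t dv/\log v$.

\begin{lem}[{\cite[\S11.3]{MV}}]\label{lem-pnt}
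For $q\ge1$, $(a,q)=1$, $J>0$ and $t\ge2$,
\[
\#\{p\le t:\ p\equiv a\bmod q\}=\frac{\Li(t)}{\phi(q)}+O_{q,J}\left(\frac t{(\log t)^J}\right).
\]
\end{lem}

By a \emph{measure} we mean a locally finite complex measure $\alpha$ on $[1,\infty)$ for which $\|\alpha\|_s:=\int t^{-s}|d\alpha(t)|$ is finite whenever $s>1$. We write $\alpha(x)$ for the mass of $[1,x]$, taken to be $0$ if $x<1$, and $\delta_n$ for the unit mass at $n$. Dirichlet convolution extends to measures, and we put
\[
(\alpha*\beta)(x):=\int\alpha(x/t)\,d\beta(t),\qquad
\Exp\alpha:=\delta_1+\alpha+\frac{\alpha*\alpha}{2!}+\cdots.
\]
The series converges because $\|\alpha*\beta\|_s\le\|\alpha\|_s\|\beta\|_s$. The \emph{transform} $\widehat\alpha(s):=\int t^{-s}d\alpha(t)$, for $s>1$, turns $*$ into multiplication and $\Exp$ into the ordinary exponential. It determines $\alpha$, by the uniqueness theorem for Laplace transforms.

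Our first estimate says that cancellation in a measure passes to its exponential.

\begin{lem}\label{lem-exp}
Let $x\ge y\ge e$. Suppose that a measure $\rho$ satisfies $|\rho(t)|\le\varepsilon t$ for $y\le t\le x$, and put $V:=\int_{[1,x]}t^{-1}|d\rho(t)|$. Then
\[
|(\Exp\rho)(x)|\le xe^{3V}\bigl(2\varepsilon+x^{-1/\log y}\bigr).
\]
\end{lem}

\begin{proof}
The part of $\rho$ beyond $x$ does not affect the left side. So we may assume that $\rho=\alpha+\beta$, with $\alpha$ carried by $[1,y]$ and $\beta$ by $(y,x]$. Then
\[
\Exp\rho=\Exp\alpha+\beta*\eta,\qquad \eta:=(\Exp\alpha)*\sum_{j\ge0}\frac{\beta^{*j}}{(j+1)!},\qquad \|\eta\|_1\le e^V.
\]
Since $|\beta(t)|\le2\varepsilon t$ for all $t>0$, we have $|(\beta*\eta)(x)|\le2\varepsilon xe^V$. For the other term we use Rankin's trick. With $s=1-1/\log y\ge0$ we have $\|\alpha\|_s\le e\|\alpha\|_1\le3V$, and hence $|(\Exp\alpha)(x)|\le x^s\|\Exp\alpha\|_s\le x^se^{3V}$.
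\end{proof}

We shall compare the primes with the measure $\lambda$ given by
\[
d\lambda(t):=\frac{1-1/t}{\log t}\,dt,\qquad
\widehat\lambda(s)=\int_0^\infty\frac{e^{-(s-1)u}-e^{-su}}u\,du=-\log\left(1-\frac1s\right).
\]
The next lemma amounts to a classical asymptotic formula for Kummer's confluent hypergeometric function. We prove it directly.

\begin{lem}\label{lem-model}
For complex $w$ with $|w|\le R$, we have $\Exp(w\lambda)=\delta_1+K(\log t)\,dt$, where $K(u)\ll_R1$ for $0\le u\le1$, and
\[
K(u)=u^{w-1}\left\{\frac1{\Gamma(w)}+O_R\left(\frac1u\right)\right\}\qquad(u\ge1).
\]
\end{lem}

\begin{proof}
Put $c_n:=w(w+1)\cdots(w+n)/(n+1)!$ for $n\ge0$. Then
\begin{equation}\label{eq-Euler}
(n+1)^{1-w}c_n=w\prod_{m=1}^n\left(1+\frac wm\right)\left(1+\frac1m\right)^{-w}=\frac1{\Gamma(w)}+O_R\left(\frac1{n+1}\right),
\end{equation}
since this is a partial product of Euler's product for $1/\Gamma(w)$, whose factors are $1+O_R(m^{-2})$. The transform of $\Exp(w\lambda)$ is $(1-1/s)^{-w}=1+\sum_{n\ge0}c_ns^{-n-1}$. Termwise integration shows that $\delta_1+K(\log t)\,dt$ has the same transform if
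\[
K(u):=\sum_{n\ge0}c_n\frac{e^{-u}u^n}{n!}.
\]
This function is $O_R(1)$ on $[0,1]$.

Now let $u\ge1$ and write $\xi=|n-u|/\sqrt u$. For every $n\ge0$ we have
\begin{equation}\label{eq-Taylor}
u^{1-w}c_n=\frac1{\Gamma(w)}\left(1+(w-1)\frac{n-u}u\right)+O_R\left(\frac{e^{\xi}}u\right).
\end{equation}
If $|n-u|\le u/2$, this follows, with error $O_R((1+\xi^2)/u)$, from \eqref{eq-Euler} and Taylor's formula for $((n+1)/u)^{w-1}$. Otherwise $n+u\le5|n-u|$, so $\xi\ge\sqrt{n+u}/5$, and the error term absorbs the other terms, which grow at most polynomially in $n+u$.

Average \eqref{eq-Taylor} with the Poisson weights $e^{-u}u^n/n!$. The mean of $n-u$ is $0$. For $\theta=\pm u^{-1/2}$ the mean of $e^{\theta(n-u)}$ is $\exp(u(e^\theta-1-\theta))\le e$, so the mean of $e^\xi$ is at most $2e$. The lemma follows.
\end{proof}

\section{Proof of theorems}

\subsection{The associated Dirichlet series and its factorization}

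We treat the following two cases together.
\begin{itemize}
\item[(M)] $D=\phi(q)$, and $\mathcal P_j$ is the set of primes $p\equiv b_j\bmod q$, for $1\le j\le l$.
\item[(S)] $D=l=1$, $k_1=k$, and $\mathcal P_1$ is the set of primes not dividing $q$.
\end{itemize}
For $\bk=(k_1,\dots,k_l)$ and $\bz\in\mathbb C^l$, write $|\bk|=\sum k_j$, $\bk!=\prod k_j!$ and $\bz^{\bk}=\prod z_j^{k_j}$. Let $N_{\bk}(x)$ count the squarefree $n\le x$ that have $k_j$ prime factors in each $\mathcal P_j$ and no others. Thus $N_{\bk}(x)$ is $M_k(x;\ba)$ in case (M) and $S_k(x)$ in case (S).

Let $f$ be the multiplicative function, supported on squarefree integers, with $f(p)=Dz_j$ for $p\in\mathcal P_j$ and $f(p)=0$ for all other primes. Then
\begin{equation}\label{eq-gen}
\sum_{n\le x}f(n)=\sum_{\bk\ge\mathbf 0}D^{|\bk|}N_{\bk}(x)\,\bz^{\bk}.
\end{equation}
In this subsection $|z_1|+\dots+|z_l|\le R$, and implied constants may depend on $q$ and $R$. Put $w:=z_1+\dots+z_l$. By Lemma \ref{lem-pnt},
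\begin{equation}\label{eq-primes}
\sum_{p\le t}f(p)=w\Li(t)+O_J\left(\frac t{(\log t)^J}\right)\qquad(t\ge2).
\end{equation}

For $s>1$ we have $\sum_nf(n)n^{-s}=\zeta(s)^wH(s;\bz)$, where
\[
H(s;\bz):=\prod_p\left(1+\frac{f(p)}{p^s}\right)\left(1-\frac1{p^s}\right)^w.
\]
For $1\le s\le2$, the factor at $p$ is $\exp((f(p)-w)p^{-s})(1+O(p^{-2}))$. Lemma \ref{lem-pnt} gives $\sum_{p\le t}(f(p)-w)\ll t/(\log t)^2$, so by partial summation the product converges uniformly in $s\in[1,2]$ and $\bz$. As $R$ is arbitrary, $H(\bz):=H(1;\bz)$ is an entire function. It is the limit of $H(s;\bz)$ as $s\to1^+$, and it is positive when all $z_j\ge0$.

\begin{lem}\label{lem-mean}
Uniformly for $x\ge e$ and $|z_1|+\dots+|z_l|\le R$,
\[
\sum_{n\le x}f(n)=x(\log x)^{w-1}\left\{\frac{H(\bz)}{\Gamma(w)}+O\left(\frac1{\log x}\right)\right\}.
\]
\end{lem}

\begin{proof}
Define $h$ by $\sum_nh(n)n^{-s}=\prod_p(1+f(p)p^{-s})\exp(-f(p)p^{-s})$. The entire function $(1+Z)e^{-Z}$ has no linear term, so $\sum_n|h(n)|n^{-2/3}=\prod_p(1+O(p^{-4/3}))\ll1$. Put
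\[
\rho:=\sum_pf(p)\delta_p-w\lambda,\qquad G:=\Bigl(\sum_nh(n)\delta_n\Bigr)*\Exp\rho.
\]
Comparing transforms, we obtain the factorization
\begin{equation}\label{eq-factor}
\sum_nf(n)\delta_n=G*\Exp(w\lambda).
\end{equation}

We first show that $G(x)$ is small. Since $\lambda(t)=\Li(t)+O(\log t)$ for $t\ge2$, \eqref{eq-primes} gives $\rho(t)\ll_Jt/(\log t)^J$. Lemma \ref{lem-exp} therefore applies with
\[
y=e^{\sqrt{\log x}},\qquad\varepsilon\ll_J(\log x)^{-J/2},\qquad V\ll\sum_{p\le x}\frac1p+\int_1^x\frac{d\lambda(t)}t\ll1+\log\log x.
\]
Here $e^{3V}$ is $\ll$ a fixed power of $\log x$, while $J$ is arbitrary. Hence $(\Exp\rho)(x)\ll_Jx/(\log ex)^J$ for every $J$. This also holds for $1\le x<e$, because $\|\rho\|_2\ll1$. Using $\log ex\le\log(en)\log(ex/n)$ for $n\le x$, we find that for all $x\ge1$,
\[
G(x)=\sum_{n\le x}h(n)(\Exp\rho)(x/n)\ll_J\frac x{(\log ex)^J}\sum_n\frac{|h(n)|(\log en)^J}n\ll_J\frac x{(\log ex)^J}.
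\]
In other words, $g(v):=e^{-v}G(e^v)\ll_J(1+v)^{-J}$ for $v\ge0$.

By partial summation and \eqref{eq-factor}, for $s>1$,
\[
s\int_0^\infty g(v)e^{-(s-1)v}\,dv=\widehat G(s)=\bigl((1-1/s)\zeta(s)\bigr)^wH(s;\bz).
\]
Letting $s\to1^+$ gives $\int_0^\infty g(v)\,dv=H(\bz)$.

Finally, put $T=\log x$. The lemma is trivial for $1\le T\le2$, so assume $T\ge2$. By \eqref{eq-factor}, Lemma \ref{lem-model} and the substitution $t=xe^{-v}$,
\begin{equation}\label{eq-conv}
\frac1x\sum_{n\le x}f(n)=g(T)+\int_0^Tg(v)K(T-v)\,dv.
\end{equation}
For $0\le v\le T$ we have
\[
T^{1-w}K(T-v)=\frac1{\Gamma(w)}+O\left(\frac{(1+v)^{2R+3}}T\right).
\]
When $v\le T/2$, this follows from Lemma \ref{lem-model} and $(1-v/T)^{w-1}=1+O(v/T)$. When $v>T/2$, it holds because the left side is $O(T^{2R+2})$. Multiply \eqref{eq-conv} by $T^{1-w}$, insert this estimate, and use the bound for $g$ with $J=2R+5$. The result is
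\[
\frac{T^{1-w}}x\sum_{n\le x}f(n)=\frac1{\Gamma(w)}\int_0^Tg(v)\,dv+O\left(\frac1T\right)=\frac{H(\bz)}{\Gamma(w)}+O\left(\frac1T\right).\qedhere
\]
\end{proof}

\subsection{The uniform result}

From now on $L:=\log\log x$. Let $\gamma$ be Euler's constant, let $B:=\sum_p(\log(1-1/p)+1/p)$, and put
\[
\kappa_{\mathrm S}:=\gamma+B-\sum_{p\mid q}\frac1p,\qquad
\kappa_{\mathrm M}:=\kappa_{\mathrm S}+\frac1k\sum_{i=1}^kC(q,a_i).
\]
We write $\kappa$ for whichever of these belongs to the case under consideration.

\begin{theorem}[Meng]\label{thm-uniform}
Fix $q\ge3$ and $A>0$. In both cases {\rm(M)} and {\rm(S)}, uniformly for $2\le k\le AL$,
\[
N_{\bk}(x)=\frac1{D^k\,\bk!}\,\frac x{\log x}\left\{kP_{\bk}(L)+O_{A,q}\left(\frac{L^k}{\log x}\right)\right\},
\]
where $P_{\bk}(X)=X^{k-1}+(k-1)\kappa X^{k-2}+\cdots$ is a polynomial of degree $k-1$ that does not depend on $x$.
\end{theorem}

\begin{proof}
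Expand the entire function $U(\bz):=H(\bz)/\Gamma(w+1)$ as $\sum_{\bmm}U_{\bmm}\bz^{\bmm}$. Lemma \ref{lem-mean}, with $R=A$, states that
\[
\frac{\log x}x\sum_{n\le x}f(n)=we^{wL}U(\bz)+O_{A,q}\left(\frac{e^{L\Re w}}{\log x}\right).
\]
We extract the coefficient of $\bz^{\bk}$ by Cauchy's formula on the circles $|z_j|=k_j/L$. By \eqref{eq-gen}, the left side gives $D^kN_{\bk}(x)(\log x)/x$. By Stirling's formula and the inequality $\cos\theta\le1-\theta^2/5$ on $[-\pi,\pi]$, the error term gives
\[
\ll\frac1{\log x}\prod_{j=1}^l\left(\frac L{k_j}\right)^{k_j}\int_{-\pi}^{\pi}e^{k_j\cos\theta}\,d\theta
\ll\frac1{\log x}\prod_{j=1}^l\left(\frac{eL}{k_j}\right)^{k_j}\frac1{\sqrt{k_j}}
\ll\frac{L^k}{\bk!\,\log x}.
\]
Since $we^{wL}=\sum_{\bn}|\bn|L^{|\bn|-1}\bz^{\bn}/\bn!$, the main term gives exactly $kL^{k-1}W/\bk!$, where
\begin{equation}\label{eq-W}
W:=\sum_{\bmm}U_{\bmm}\left(1-\frac{|\bmm|}k\right)\prod_{j=1}^l\frac{k_j(k_j-1)\cdots(k_j-m_j+1)}{L^{m_j}}.
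\end{equation}
A term vanishes unless $|\bmm|<k$ and $m_j\le k_j$ for all $j$. Thus $P_{\bk}(L):=L^{k-1}W$ is a polynomial in $L$ with leading coefficient $U(\mathbf 0)=1$.

Differentiating the product for $H$ and using $\Gamma'(1)=-\gamma$, we find that the coefficient of $z_j$ in $U$ is
\[
\gamma+\sum_p\left(\frac{D\,\mathbf 1_{p\in\mathcal P_j}}p+\log\left(1-\frac1p\right)\right).
\]
This equals $\kappa_{\mathrm S}$ in case (S) and $\kappa_{\mathrm S}+C(q,b_j)$ in case (M). The terms of \eqref{eq-W} with $|\bmm|=1$ therefore add up to $(k-1)\kappa/L$, as required.
\end{proof}

\noindent\textbf{\textit{Remark 2.}} Case (M) is Theorem 3 of \cite{Meng}. The polynomial used there is $Q_{\bk}(X)=k\,\phi(q)^{1-k}P_{\bk}(\phi(q)X)/\bk!$.

\subsection{Proof of Theorems \ref{thm-same} and \ref{thm-ratio}}

We distinguish the two cases by subscripts. As long as $k/L$ is bounded, Theorem \ref{thm-uniform} gives
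\begin{equation}\label{eq-ratio}
r_k(x;\ba)=\frac{W_{\mathrm M}+O(L/\log x)}{W_{\mathrm S}+O(L/\log x)}.
\end{equation}
The term of index $\bmm$ in \eqref{eq-W} has modulus at most $|U_{\bmm}|(k/L)^{|\bmm|}$. Since $U$ is entire, $\sum_{\bmm}|U_{\bmm}|R^{|\bmm|}$ converges for every $R$. Moreover, only finitely many functions $U$ arise for a given $q$.

Suppose first that $2\le k\le L$. Bounding the terms with $|\bmm|\ge2$ in this way, we get $W=1+(k-1)\kappa/L+O_q(k^2/L^2)$. Also $L/\log x\ll L^{-2}$. So if $k/L$ is sufficiently small in terms of $q$, then \eqref{eq-ratio} becomes
\[
r_k(x;\ba)=1+\frac{k-1}L\cdot\frac1k\sum_{i=1}^kC(q,a_i)+O_q\left(\frac{k^2}{L^2}\right).
\]
This contains parts i) and ii) of Theorem \ref{thm-same} and the first assertion of Theorem \ref{thm-ratio}.

Suppose next that $k_j/L\to e_j$ for each $j$, with $\sum e_j=A>0$. Then $k\to\infty$, and the term of index $\bmm$ in $W_{\mathrm M}$ tends to $U_{\bmm}e_1^{m_1}\cdots e_l^{m_l}$, even if some $e_j$ are zero. For large $x$, all terms are bounded by $|U_{\bmm}|(2A)^{|\bmm|}$. The same reasoning applies to $W_{\mathrm S}$, with $k/L\to A$. By dominated convergence,
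\[
W_{\mathrm M}\to\frac{H_{\mathrm M}(e_1,\dots,e_l)}{\Gamma(A+1)}>0,\qquad
W_{\mathrm S}\to\frac{H_{\mathrm S}(A)}{\Gamma(A+1)}>0.
\]
In the quotient of these limits, the factors $\Gamma(A+1)$ and $(1-1/p)^A$ cancel. Hence \eqref{eq-ratio} gives \eqref{eq-limit}, and its case $l=1$ is part iii) of Theorem \ref{thm-same}. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Bal} M. Balazard, La version de Diamond de la m\'ethode de l'hyperbole de Dirichlet, \emph{Enseign. Math.} (2) 45 (1999), 253--270.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, Remarks on the Selberg--Delange method, \emph{Acta Arith.} 200 (2021), 349--369; arXiv:2010.12929.

\bibitem{Delange} H. Delange, Sur des formules de Atle Selberg, \emph{Acta Arith.} 19 (1971), 105--146.

\bibitem{Diamond} H. G. Diamond, Asymptotic distribution of Beurling's generalized integers, \emph{Illinois J. Math.} 14 (1970), 12--28.

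\bibitem{DGK} D. Dummit, A. Granville and H. Kisilevsky, Big biases amongst products of two primes, \emph{Mathematika} 62 (2016), 502--507; arXiv:1411.4594.

\bibitem{FS} K. Ford and J. Sneed, Chebyshev's bias for products of two primes, \emph{Experiment. Math.} 19 (2010), 385--398; arXiv:0908.0093.

\bibitem{GK} A. Granville and D. Koukoulopoulos, Beyond the LSD method for the partial sums of multiplicative functions, \emph{Ramanujan J.} 49 (2019), 287--319; arXiv:1710.01389.

\bibitem{Hough} P. Hough, A lower bound for biases amongst products of two primes, arXiv:1610.01943.

\bibitem{MengC} X. Meng, Chebyshev's bias for products of $k$ primes, \emph{Algebra Number Theory} 12 (2018), 305--341; arXiv:1606.04877.

\bibitem{Meng} X. Meng, Large bias for integers with prime factors in arithmetic progressions, \emph{Mathematika} 64 (2018), 237--252; arXiv:1607.01882.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

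\bibitem{Sathe} L. G. Sathe, On a problem of Hardy on the distribution of integers having a given number of prime factors, I--IV, \emph{J. Indian Math. Soc.} 17 (1953), 63--141, and 18 (1954), 27--81.

\bibitem{Selberg} A. Selberg, Note on a paper by L. G. Sathe, \emph{J. Indian Math. Soc.} 18 (1954), 83--87.

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Graduate Studies in Mathematics 163, American Mathematical Society, 2015.

\end{thebibliography}
}

\end{document}
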